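\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}} \newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}} \newcommand{\cyl}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}} \newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}} \newcommand{\EM}{\mathcal{E}_M}
\newcommand{\PM}{\mathcal{P}_M} \newcommand{\Po}{\mathcal{P}_M^{\circ}}
\newcommand{\tPM}{\widetilde{\mathcal{P}}_M}
\newcommand{\bG}{\mathbf{G}} \newcommand{\bH}{\mathbf{H}}
\newcommand{\bet}{\boldsymbol{\eta}} \newcommand{\id}{\mathrm{id}}
\renewcommand{\tilde}{\widetilde} \renewcommand{\hat}{\widehat}
\title{Homeomorphisms of the Mandelbrot Set\\
from the Beurling--Ahlfors Extension}
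\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A theorem of W.~Jung turns a piecewise modification of quadratic
polynomials into a self-homeomorphism $h$ of a subset $\EM$ of the Mandelbrot
set. We give a simpler proof of the whole theorem, including the regularity
at Misiurewicz points and the extension to the exterior. The conjugation is
found first on the circle of angles and then extended by the
Beurling--Ahlfors formula. This formula is local and commutes with affine
mappings, so it yields the quasi-regular model and its invariant ellipse field
in one step. The proof needs no quadratic-like restriction, no inverse
surgery, and no distinction between hyperbolic and non-hyperbolic components.
\end{abstract}

\section{Introduction}\label{s1}
For $f_c(z)=z^2+c$, let $\K_c$ be the filled Julia set, i.e.\ the set of
points with bounded orbit. The Mandelbrot set $\M$ consists of the parameters
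with $c\in\K_c$. Quasi-conformal surgery compares different parts of $\M$ by
way of the dynamic planes. One modifies $f_c$ to a quasi-regular mapping
$g_c$, conjugates $g_c$ to a polynomial $f_d$, and studies the assignment
$c\mapsto d$. The method goes back to Douady and Hubbard \cite{dhp}. It was
applied to limbs and branches of $\M$ by Branner--Douady \cite{bd},
Branner--Fagella \cite{bfl,bfe} and Riedl \cite{rt}. A different route, through
Yoccoz's theorem and the Decoration Theorem, was taken in \cite{ds}.

Jung \cite{j,jt} found surgeries that map a subset $\EM\subset\M$ onto itself.
This subset is the part of $\M$ in a strip $\PM$ bounded by parameter rays,
which land at two Misiurewicz points $a$ and $b$. In the corresponding dynamic
strip, $f_c$ is replaced with a mapping $g_c^{(1)}$ that is composed piecewise
of iterates and inverse branches of $f_c$, and is discontinuous along six
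rays. The hypotheses are recalled in Sect.~\ref{s31}, and the terminology in
Sect.~\ref{s22}. Our subject is his main result, \cite[Thm.~1.1]{j}.

\begin{thm}[Jung's Homeomorphism]\label{T}
Assume the setting of Sect.~\ref{s31}.
\begin{enumerate}
\item For each $c\in\EM$, some quasi-quadratic mapping $g_c$ agrees with
$g_c^{(1)}$ on $\K_c$. It is hybrid-equivalent to exactly one polynomial $f_d$.
\item The parameter $h(c):=d$ is the same for all such $g_c$. The mapping $h$
is a homeomorphism of $\EM$ onto itself, analytic in the interior.
\item $h$ fixes $a$ and $b$, and it is not the identity on $\partial\EM$. Both
$h$ and $h^{-1}$ satisfy a H\"older condition at each Misiurewicz point, and a
Lipschitz condition at $a$ and $b$. The set $\EM\setminus\{a,b\}$ is the union
of fundamental domains $S_n=h^n(S_0)$, $n\in\Z$. On this set, $h^n\to b$ and
$h^{-n}\to a$ as $n\to\infty$.
\item $h$ is the restriction of a homeomorphism from $\PM$ onto a strip
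$\tPM$, quasi-conformal outside of $\M$.
\end{enumerate}
\end{thm}

Three changes account for the simplification.
\begin{itemize}
\item In \cite{j} the model is built first. This takes a recursive choice of
quadratic-like domains and an interpolation in sectors. A conjugation $H$ to
$z^2$ is then assembled from a Riemann mapping, a second interpolation and
infinitely many pullbacks. We reverse the order. The boundary value of $H$ is
an elementary limit, $H$ is given by an integral formula, and the model is
\emph{defined} by conjugating with $H$. It has the prescribed form outside of
six sectors automatically (Lemma~\ref{Lext}).
\item In \cite{j} a combinatorial argument shows $h(\EM)\subset\EM$, and a
second surgery provides $h^{-1}$. Here injectivity is read off from one
identity between Boettcher coordinates, and the image is found by plane
topology.
\item In \cite{j} analyticity is proved with multipliers on hyperbolic
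components, and with invariant line fields on the others. Here one application
of the Ahlfors--Bers Theorem covers the whole interior.
\end{itemize}
Item~3 is only sketched in \cite{j}. We derive it from one estimate at an
attracting fixed point and the H\"older continuity of quasi-conformal
mappings.

Extending a circle conjugation for the purpose of surgery is a familiar idea
from the theory of Siegel disks \cite{do}, and general extension theorems for
Markov mappings of the circle are found in \cite{lmmn,ln}. What matters here
is the locality of one particular extension. Other borrowed ideas are credited
in Remark~\ref{R}.

Section~\ref{s2} lists the classical results that are used. The surgery is
done in Sect.~\ref{s3}, and $h$ is studied in Sect.~\ref{s4}. From \cite{j,jt}
we assume only the setting.

\section{Background}\label{s2}
We need the landing theory of external rays and some standard properties of
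quasi-conformal mappings. The notation $u\asymp v$ means $v/C\le u\le Cv$ for
a constant $C$. ``Preperiodic'' always means strictly preperiodic.

\subsection{The Mandelbrot Set}\label{s21}
References are \cite{dho,mi,ser}, and \cite{lp} for disconnected Julia sets.
Let $\cyl$ be the cylinder of points $\zeta=x-iy$ with \emph{angle}
$x\in\R/\Z$ and \emph{height} $y>0$. At large heights there is a unique
conformal mapping $\phi_c$, the logarithmic Boettcher parametrization, with
\[ \phi_c(2\zeta)=f_c(\phi_c(\zeta)),\qquad
   \phi_c(\zeta)=e^{2\pi i\zeta}+o(1)\quad(y\to\infty). \]
If $c\in\M$, it extends to an isomorphism from $D_c:=\cyl$ onto
$\C\setminus\K_c$. If $c\notin\M$, then $c=\phi_c(\zeta_c)$, where
$\phi_M:\zeta_c\mapsto c$ is an isomorphism $\cyl\to\C\setminus\M$. In that
case $D_c$ denotes $\cyl$ minus the closed vertical slits from the boundary
circle to the points $\zeta$ with $2^n\zeta=\zeta_c$, $n\ge1$. Then $\phi_c$
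maps $D_c$ conformally onto $\C\setminus\K_c$ minus countably many analytic
arcs, $\K_c$ is totally disconnected, and all cycles are repelling. In both
cases $\phi_c(\zeta)$ is analytic in $(c,\zeta)$, and Green's function of
$\K_c$ has the value $2\pi y$ at this point.

Dynamic rays and parameter rays are the images of vertical lines under
$\phi_c$ and $\phi_M$. Their landing points are written $\gamma_c(\theta)$ and
$\gamma_M(\theta)$. The \emph{sector} at $\theta$ is
\[ \Sigma(\theta):=\{x-iy\,:\,|x-\theta|\le y\}\subset\cyl . \]
By Lindel\"of's Theorem, if $\phi_M$ or $\phi_c$, $c\in\M$, has a limit along
some curve ending at $\theta$, it has the same limit within $\Sigma(\theta)$.
If $c\notin\M$ and $\Sigma(\theta)\subset D_c$, the limit within
$\Sigma(\theta)$ exists because $\K_c$ is totally disconnected.

\begin{itemize}
\item[(M1)] Rational parameter rays land. For $c\in\M$ rational dynamic rays
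land, and $\gamma_c(\theta)$ has the same preperiod as $\theta$. Any ray
landing together with a periodic ray is periodic, with the same period.
\item[(M2)] For preperiodic $\theta$ and $c_*\in\M$, we have
$\gamma_M(\theta)=c_*$ iff $\gamma_{c_*}(\theta)=c_*$. These parameters are
the Misiurewicz points. All cycles of $f_{c_*}$ are repelling. Hence the
closure of each rational dynamic ray depends continuously on $c\in\M$ at
$c_*$, and $\gamma_c(\theta)$ continues analytically, as a preperiodic point,
to a neighborhood of $c_*$. The function $c-\gamma_c(\theta)$ has a zero of
finite order at $c_*$, since it cannot vanish outside of $\M$.
\item[(M3)] If $d\in\partial\M$ and $f_{d'}$ is quasi-conformally conjugate to
$f_d$, then $d'=d$ \cite[Ch.~I]{dhp}.
\end{itemize}

\subsection{Quasi-Conformal Mappings}\label{s22}
A proper quasi-regular mapping $g:\C\to\C$ of degree $2$ is
\emph{quasi-quadratic}, if its iterates have uniformly bounded dilatation,
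$\overline\partial g=0$ a.e.\ on its filled Julia set, and $g(z)=z^2+O(1)$ is
analytic near $\infty$. A \emph{hybrid-equivalence} is a quasi-conformal
conjugation $\psi$ between neighborhoods of filled Julia sets, with
$\overline\partial\psi=0$ a.e.\ on the filled Julia set. See \cite{ah,lv} for
(Q1) and (Q2).

\begin{itemize}
\item[(Q1)] A compactly supported Beltrami coefficient $\mu$,
$\|\mu\|_\infty<1$, belongs to a unique quasi-conformal $\psi:\C\to\C$ that is
\emph{normalized} by $\psi(z)=z+o(1)$ at $\infty$. The value $\psi(z)$ depends
analytically on $\mu$ (Ahlfors--Bers). The normalized $K$-quasi-conformal
mappings that are conformal outside of a fixed disk form a compact family.
They and their inverses are uniformly $1/K$-H\"older continuous on bounded sets.
\item[(Q2)] Points and lines are removable for quasi-conformal homeomorphisms.
A quasi-conformal homeomorphism of $\cyl$ extends to the boundary circle. If it
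is the identity there, it moves points by a bounded hyperbolic distance.
\item[(Q3)] Suppose that a homeomorphism $\chi'$ of $\C$ is quasi-conformal off
a compact set $E$, and agrees on $E$ with a quasi-conformal $\chi:\C\to\C$.
Then $\chi'$ is quasi-conformal, and
$\overline\partial\chi'=\overline\partial\chi$ a.e.\ on $E$ (Rickman's Lemma,
see \cite[Ch.~I]{dhp}).
\item[(Q4)] A holomorphic motion of a set is jointly continuous and extends to
the closure \cite{mss}. Over a disk, it extends to a motion of $\C$ \cite{sl}
by quasi-conformal mappings, whose Beltrami coefficients depend analytically on
the parameter \cite{br}.
\item[(Q5)] Let $\bH$ be an increasing homeomorphism of $\R$ that is
\emph{quasi-symmetric}, i.e.\ the two halves of any interval have images of
uniformly comparable length. Set
\[ r=\int_0^1\!\big(\bH(x+ty)-\bH(x)\big)\,dt,\qquad
   l=\int_0^1\!\big(\bH(x)-\bH(x-ty)\big)\,dt . \]
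By Beurling--Ahlfors \cite{ba}, a quasi-conformal homeomorphism of the
half-plane $y>0$ with boundary values $\bH$ is given by
\begin{equation}\label{BA}
 H(x-iy)=\bH(x)+\tfrac12(r-l)-i(r+l).
\end{equation}
\end{itemize}
Two properties are visible in (\ref{BA}). It is \emph{local}: $H(x-iy)$ depends
only on the restriction of $\bH$ to $[x-y,\,x+y]$. And it is \emph{natural}:
if $\bH$ is composed on either side with an increasing affine mapping, then $H$
is composed with the same affine mapping.

\section{Quasi-Conformal Surgery}\label{s3}
After translating the hypotheses into statements on angles, we construct a
model on $\cyl$ that does not depend on $c$. It is then carried to the dynamic
planes.

\subsection{Combinatorial Setting}\label{s31}
The data of \cite[Sect.~3.1]{j} are preperiodic angles
$0<\Theta_1^-<\dots<\Theta_4^-<\Theta_4^+<\dots<\Theta_1^+<1$ with the
following properties.
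\begin{itemize}
\item The parameter rays $\Theta_1^\pm$ land together at $a$, and the rays
$\Theta_4^\pm$ at $b\ne a$. They bound a closed strip $\PM$ with interior
$\Po$, and $\EM:=\PM\cap\M$.
\item For every $c\in\EM$, the dynamic rays $\Theta_i^\pm$ land together at a
point $z_i=z_i(c)$, and $z_1,\dots,z_4$ are distinct. The open strips between
the ray pairs with indices $(1,2)$, $(2,4)$, $(1,3)$, $(3,4)$ are called
$V_c$, $W_c$, $\tilde V_c$, $\tilde W_c$. Set
$\E_c:=\K_c\cap\overline{V_c\cup W_c}$.
\item The first-return number $k_v$ is the least $k>0$ with
$f_c^k(V_c)\cap\E_c\neq\emptyset$. It is the same for all $c\in\EM$, and
$f_c^{k_v-1}$ is injective on $V_c$. Likewise for $k_w,\tilde k_v,\tilde k_w$.
With fixed signs, and with $(k,\tilde k)=(k_v,\tilde k_v)$ or
$(k_w,\tilde k_w)$ respectively,
\begin{equation}\label{eta}
 \eta_c:=f_c^{-(\tilde k-1)}\circ(\pm f_c^{k-1})
\end{equation}
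maps $V_c$ onto $\tilde V_c$ and $W_c$ onto $\tilde W_c$, sending
$z_1,z_2,z_4$ to $z_1,z_3,z_4$.
\end{itemize}

\begin{dfn}[Piecewise Mapping]
Put $\eta_c:=\id$ outside of $\overline{V_c\cup W_c}$, and
$g_c^{(1)}:=f_c\circ\eta_c$.
\end{dfn}

Let $I:=(\Theta_1^-,\Theta_4^-)\cup(\Theta_4^+,\Theta_1^+)$, and call
$\Theta_1^\pm,\Theta_2^\pm,\Theta_4^\pm$ the \emph{corners}. Denote by $\bet$
the circle homeomorphism that is the identity outside of $I$, sends
$\Theta_2^\pm$ to $\Theta_3^\pm$, and is affine on the six arcs between the
corners. Over each of these open arcs, define $A(\zeta)$ by the same affine
formula as $\bet$. By (\ref{eta}), $\phi_c^{-1}\circ\eta_c\circ\phi_c$ is
affine with slope $2^{k-\tilde k}$ over each arc in $I$, and the condition on
the $z_i$ determines the image arc. So $k_v>\tilde k_v$, $k_w<\tilde k_w$, and
\begin{equation}\label{etaA}
 \eta_c\circ\phi_c=\phi_c\circ A\qquad\text{on }D_c\cap A^{-1}(D_c).
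\end{equation}
If $\theta$ lies in a closed arc belonging to $V_c$ or $W_c$, then modulo $1$,
\begin{equation}\label{ret}
 2^{\tilde k}\bet(\theta)=2^k\theta,\qquad
 2^j\theta\notin I\ \ (0<j<k),\qquad
 2^j\bet(\theta)\notin I\ \ (0<j<\tilde k).
\end{equation}
Indeed, periodic angles are dense and their rays do not land at any $z_i$, so
the last two claims follow from the definition of the first-return numbers. By
(\ref{ret}), the set
\[ X:=\{\theta\,:\,2^n\theta\notin I\text{ for all }n\ge1\} \]
satisfies $\bet(X)=X$. It contains the eight angles
$\Theta_i^\pm$.\footnote{This is included in the hypotheses of \cite{j}, as an
equivalent form of the second property. To derive it, put
$\alpha^\pm=2^{n-1}\Theta_i^\pm$ and suppose, say, $2\alpha^-\in I$. Take
$t\in I$ of larger preperiod than $\Theta_i^\pm$, and $c=\gamma_M(t)\in\EM$.
The rays $t/2$ and $(t+1)/2$ land at $0$, which is not on the orbit of $z_i$.
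So $2\alpha^+\ne2\alpha^-$, and these two rays do not separate $\alpha^-$ from
$\alpha^+$. But they do separate them for all $t$ near $2\alpha^-$ on one side.}
Thus the finite set $\Omega:=\{2^n\Theta_i^\pm: n\ge1,\ 1\le i\le4\}$ is
disjoint from $I$.

\begin{lem}[Persistence in the Strip]\label{Lpers}
The dynamic rays with rational angles in $X$ and their landing points move
holomorphically with $c\in\Po$. For all these $c$, formula (\ref{eta}) defines
isomorphisms $V_c\to\tilde V_c$ and $W_c\to\tilde W_c$ satisfying (\ref{etaA}).
\end{lem}

\begin{proof}
If $c\in\Po\setminus\M$, the angle of $\zeta_c$ is in $I$, so no slit has its
angle in $X$. Hence $\phi_c$ moves these rays holomorphically over $\Po$. By
(Q4) they land in the same pattern throughout.

Let $c\notin\M$. Multiplication by $2^{k_v-1}$ is injective on the open arcs
of $V_c$. So $f_c^{k_v-1}$ is injective on the dense open subset
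$V_c\cap\phi_c(D_c)$ and, being an open mapping, on $V_c$. The same holds for
$\tilde V_c$. The domains $\pm f_c^{k_v-1}(V_c)$ and
$f_c^{\tilde k_v-1}(\tilde V_c)$ are bounded by the same closed rays and meet
near $\infty$, so they are equal. Both sides of (\ref{etaA}) lie in
$\tilde V_c$ and have the same image under $f_c^{\tilde k_v-1}$, so they agree.
The argument for $W_c$ is identical.
\end{proof}

\subsection{Construction of the Conjugation $H$}\label{s32}
Lift $\bet$ to $\R$ with $\bet(0)=0$, and set $\bG:=2\bet$. Since $\bG(x)-2x$
is bounded, the limit
\[ \bH:=\lim_{n\to\infty}2^{-n}\,\bG^n \]
is uniform. It is continuous and non-decreasing, with $\bH(x+1)=\bH(x)+1$ and
$\bH\circ\bG=2\bH$.

\begin{lem}[Conjugation on the Circle]\label{Lcirc}
$\bH$ is a quasi-symmetric homeomorphism. It agrees with $\bet$ on $X$, and it
permutes the preperiodic angles in $\overline I$.
\end{lem}

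\begin{proof}
Outside of $I$, $\bG$ is the doubling map. On $I$ we have
$\bG^{\tilde k}(\theta)=2^k\theta$ modulo $1$ by (\ref{ret}). So each
$\bG$-orbit splits into blocks of bounded length, which act as positive
iterates of doubling. Hence the slopes of $\bG^n$ tend to $\infty$ uniformly.
For any interval $J$ we get $|\bG^n(J)|>1$ eventually, and
$|\bH(J)|=2^{-n}|\bH(\bG^n(J))|>0$. Thus $\bH$ is a homeomorphism.

For $\theta\in X$ we have $\bet(\theta)\in X$, so
$\bG^n(\theta)=2^n\bet(\theta)$ and $\bH(\theta)=\bet(\theta)$. In particular
$\bH$ fixes the endpoints of $I$. For $\theta\in I$, the orbits under $\bG$ and
under doubling share the ends of all blocks, and these include all visits to
$I$. So $\theta$ is preperiodic under doubling iff it is so under $\bG$, that
is, iff $\bH(\theta)$ is preperiodic under doubling.

Now $\bG$ maps the corners into $\Omega$, where it acts by doubling. So the
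corners and $\Omega$ form a finite $\bG$-invariant set $B$, and no corner is
periodic. Let $\delta$ be the smallest gap of $B$. Given an interval with
$|J|<\delta$, take the least $n$ with $|\bG^n(J)|\ge\delta$. At most one point
of $J$ hits a corner before time $n$, since $\bG^{n-1}(J)$ contains at most one
point of $B$. This point hits each of the six corners at most once. So
$\bG^n|_J$ has at most two slopes, and their ratio is bounded independently of
$J$. The halves of $J$ are therefore mapped by $\bG^n$, and by
$\bH\circ\bG^n=2^n\bH$, to intervals of length $\asymp1$. For $|J|\ge\delta$,
the images of both halves under $\bH$ have length $\asymp|J|$ by periodicity.
\end{proof}

Define $H$ by (\ref{BA}) for $y\le1$. On the line $y=1$ this gives
$H(\zeta)=\zeta+s$, where $s=\int_0^1(\bH(t)-t)\,dt$. Continue by
$H(\zeta):=\zeta+s\max(2-y,0)$ for $y\ge1$, and put
\begin{equation}\label{N}
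 N(\zeta):=\tfrac12\,H^{-1}\big(2H(\zeta)\big).
\end{equation}
Both $H$ and $N$ commute with $\zeta\mapsto\zeta+1$. They define
quasi-conformal homeomorphisms of $\cyl$, which are the identity for $y\ge2$.
Let $K$ be the maximal dilatation of $H$. Denote by $T$ the union of the
sectors at the six corners, and by $\tilde T$ the union of the sectors at
$\Theta_1^\pm,\Theta_3^\pm,\Theta_4^\pm$.

\begin{lem}[Properties of the Extension]\label{Lext}
$1.$ $N=A$ outside of $T$, and $N(T)=\tilde T$.

$2.$ $H$ maps the vertical line at $x$ to a curve in $\Sigma(\bH(x))$, along
which the height is strictly increasing.
\end{lem}

\begin{proof}
1. A point $\zeta=x-iy$ is outside of $T$ iff $[x-y,x+y]$ contains no corner.
Then $\bH\circ2A=2\bH$ on this interval, where $A$ is affine. The interval and
its image under $A$ are shorter than $1$, so $\zeta$ and $2A(\zeta)$ have
height less than $1$. Since (\ref{BA}) is local and natural,
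$H(2A(\zeta))=2H(\zeta)$, i.e.\ $N(\zeta)=A(\zeta)$. Finally, $A$ maps the six
triangles forming $\cyl\setminus T$ onto those forming $\cyl\setminus\tilde T$.

2. In (\ref{BA}), $r$ and $l$ are positive and strictly increasing in $y$. For
$y\ge1$ the height is preserved, and every sector contains this part of $\cyl$.
\end{proof}

\subsection{Construction and Straightening of $g_c$}\label{s33}
Consider the set of parameters
\[ \Lambda:=\Po\setminus\bigcup_{\theta\in\Omega}\phi_M(\Sigma(\theta))
   \ \supset\ \EM\setminus\{a,b\}. \]
It is open by Lindel\"of's Theorem, since rays with angles in $\Omega$ do not
land in $\Po$. Let $c\in\Lambda\cup\{a,b\}$. Then $T\cup\tilde T\subset D_c$:
if a slit met $\Sigma(\Theta_i^\pm)$, so would its tip, and $\zeta_c$ would lie
in some $\Sigma(2^n\Theta_i^\pm)$, $n\ge1$. The closure of $\phi_c(T)$ is
$\phi_c(T)\cup\{z_1,z_2,z_4\}$. Define
\[ \hat\eta_c:=\begin{cases}\phi_c\circ N\circ\phi_c^{-1}&\text{on }\phi_c(T),\\
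   \eta_c&\text{elsewhere,}\end{cases}
   \qquad\qquad g_c:=f_c\circ\hat\eta_c . \]
By (\ref{etaA}) and Lemma~\ref{Lext},
\begin{equation}\label{etaN}
 \hat\eta_c\circ\phi_c=\phi_c\circ N\qquad
 \text{on the open set }D_c\cap N^{-1}(D_c)\supset T .
\end{equation}
So $\hat\eta_c$ is quasi-conformal in a neighborhood of $\phi_c(T)$, and maps
this set onto $\phi_c(\tilde T)$. By (\ref{etaA}) it maps the complement of
$\overline{\phi_c(T)}$ conformally onto that of $\overline{\phi_c(\tilde T)}$.
The three remaining points are removable. Thus $\hat\eta_c$ is a
quasi-conformal homeomorphism of $\C$, which preserves $\K_c$ by (\ref{eta}).
Consequently $g_c$ is quasi-regular of degree $2$, with critical value $c$. It
equals $g_c^{(1)}$ on $\K_c$ and $f_c$ near $\infty$, and it is analytic near
$\K_c\setminus\{z_1,z_2,z_4\}$.

Let $\mu_c$ be the Beltrami coefficient of $H\circ\phi_c^{-1}$ on
$\phi_c(D_c)$, and $0$ on $\K_c$. By (\ref{N}) and (\ref{etaN}),
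$H\circ\phi_c^{-1}$ conjugates $g_c$ to doubling a.e.\ outside of $\K_c$, so
$\mu_c$ is $g_c$-invariant. Let $\psi_c$ be the normalized
$K$-quasi-conformal mapping with this coefficient. Then
$\psi_c\circ g_c\circ\psi_c^{-1}$ is analytic and of the form $z^2+O(1)$, so
\[ \psi_c\circ g_c\circ\psi_c^{-1}=f_d\qquad\text{with}\qquad
   d=\psi_c(c)=:h(c). \]
In particular, all iterates of $g_c$ are $K^2$-quasi-regular.

\begin{prop}[Straightening in Boettcher Coordinates]\label{Pstr}
If $c\in\EM$, then $d\in\M$, $\psi_c(\K_c)=\K_d$, and
\begin{equation}\label{dyn}
 \psi_c\circ\phi_c=\phi_d\circ H .
\end{equation}
If $c\in\Lambda\setminus\M$, then
\begin{equation}\label{par}
 h(c)=\phi_M\circ H\circ\phi_M^{-1}(c).
\end{equation}
\end{prop}

\begin{proof}
The mapping $u:=\psi_c\circ\phi_c\circ H^{-1}$ is conformal on $H(D_c)$ and
satisfies $u(2\zeta)=f_d(u(\zeta))$ a.e. By its normalization, $u=\phi_d$ at
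large heights. If $c\in\M$, the orbit of $d$ stays in $\psi_c(\K_c)$. So
$d\in\M$, and $u=\phi_d$ on $\cyl$.

Let $c\notin\M$. By the functional equation and continuity, Green's function
of $\K_d$ at $u(\zeta)$ is $2\pi$ times the height of $\zeta$. Since
$d=u(H(\zeta_c))$, we see that $d\notin\M$, and that $\zeta_d$ has the same
height as $H(\zeta_c)$. Let $L\subset D_c$ be the vertical half-line from
$\zeta_c$ to infinity. By item~2 of Lemma~\ref{Lext}, $H(L)$ does not drop
below that height, so $H(L)\subset D_d$. Analytic continuation along $H(L)$
gives $d=\phi_d(H(\zeta_c))$, i.e.\ $\zeta_d=H(\zeta_c)$.
\end{proof}

For $c\in\EM$ we have shown that $g_c$ is quasi-quadratic and that $\psi_c$ is
a hybrid-equivalence. The next lemma completes item~1 of Thm.~\ref{T} and the
first claim of item~2.

\begin{lem}[Independence of Choices]\label{Luni}
Let $c\in\EM$ and $d=h(c)$. If a quasi-quadratic mapping agrees with
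$g_c^{(1)}$ on $\K_c$ and is hybrid-equivalent to $f_e$, then $e=d$.
\end{lem}

\begin{proof}
The filled Julia set of this mapping is $\K_c$, since $\K_c$ is full and
completely invariant. Composing its hybrid-equivalence with $\psi_c^{-1}$ gives
a quasi-conformal $\chi$ that conjugates $f_d|_{\K_d}$ to $f_e|_{\K_e}$, with
$\overline\partial\chi=0$ a.e.\ on $\K_d$. After a change away from $\K_d$, it
is a quasi-conformal homeomorphism of $\C$ \cite[II.8]{lv}. Let $\sigma$ be the
boundary value of $\phi_e^{-1}\circ\chi\circ\phi_d$. By Lindel\"of's Theorem,
the ray $\theta$ of $f_d$ lands at $z$ iff the ray $\sigma(\theta)$ of $f_e$
lands at $\chi(z)$.

By (M1), exactly one ray lands at the fixed point $\beta=\gamma_d(0)$. The
single ray at the fixed point $\chi(\beta)$ is then invariant, so
$\sigma(0)=0$. The rays landing in $f_d^{-n}(\beta)$, and those landing in
$f_e^{-n}(\chi(\beta))$, are precisely the rays with angles $j/2^n$. So
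$\sigma$ permutes these angles, and it fixes them because it preserves their
cyclic order. Hence $\sigma=\id$.

By (Q2), $\chi':=\phi_e\circ\phi_d^{-1}$ is at a bounded distance from $\chi$
in the hyperbolic metric of $\C\setminus\K_e$. Thus $\chi'(z)-\chi(z)\to0$ as
$z\to\K_d$, and setting $\chi':=\chi$ on $\K_d$ yields a homeomorphism of $\C$.
It is normalized, and conformal by (Q3). So $\chi'=\id$ and $e=d$.
\end{proof}

\section{The Mapping in Parameter Space}\label{s4}
Extend $h$ to all of $\PM$ by formula (\ref{par}). It is injective and
$K$-quasi-conformal outside of $\M$, and the identity near $\infty$. For
$c\in\EM$ and rational $\theta$, (\ref{dyn}) and Lindel\"of's Theorem give
\begin{equation}\label{land}
 \psi_c(\gamma_c(\theta))=\gamma_{h(c)}(\bH(\theta)).
\end{equation}
With (M2) and Lemma~\ref{Lcirc}, this implies
\begin{equation}\label{mis}
 h(\gamma_M(\theta))=\gamma_M(\bH(\theta))\qquad
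 \text{for preperiodic }\theta\in\overline I .
\end{equation}
In particular $h(a)=a$ and $h(b)=b$.

\subsection{Injectivity, Analyticity, and Continuity}\label{s41}
\begin{prop}[$h$ Away from the Vertices]\label{Pcont}
$h$ is injective on $\PM$, analytic in the interior of $\EM$, and continuous
on $\PM\setminus\{a,b\}$.
\end{prop}

\begin{proof}
\emph{Injectivity.} By Prop.~\ref{Pstr} it suffices to consider $c,c'\in\EM$
with $h(c)=h(c')$. By (\ref{dyn}), $\psi_{c'}^{-1}\circ\psi_c$ equals
$\phi_{c'}\circ\phi_c^{-1}$ outside of $\K_c$, and its Beltrami coefficient
vanishes on $\K_c$ as well. So it is the identity, $\phi_c=\phi_{c'}$, and
$c=c'$.

\emph{Analyticity.} Over a disk in $\EM$ with center $c_*$, extend the
holomorphic motion $\phi_c\circ\phi_{c_*}^{-1}$ to a motion $\tau_c$ of $\C$.
The normalized mapping $\Psi_c:=\psi_c\circ\tau_c$ has the Beltrami coefficient
of $\tau_c$ on $\K_{c_*}$, and the fixed coefficient $\mu_{c_*}$ elsewhere. By
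(Q4) and (Q1), $\Psi_c(z)$ is analytic in $c$. So is
$h(c)=\Psi_c(f_{c_*}(z))-\Psi_c(z)^2$, where $z$ is fixed and large.

\emph{Continuity.} It remains to consider $c_j\to c_*\in\Lambda\cap\partial\M$.
We have $g_{c_j}(z)\to g_{c_*}(z)$ for $z\ne z_i(c_*)$. Outside of $\K_{c_*}$
this follows from (\ref{etaN}). On $\K_{c_*}$ it follows from (\ref{eta}),
because the strips and $\overline{\phi_c(T)}$ move continuously by (Q4). Any
subsequence has a further subsequence along which $\psi_{c_j}$ converges to a
quasi-conformal $\Psi$. Then $h(c_j)\to d_*:=\Psi(c_*)$ and
$\Psi\circ g_{c_*}=f_{d_*}\circ\Psi$. So $f_{d_*}$ is quasi-conformally
conjugate to $f_{h(c_*)}$. Apply this first to a sequence outside of $\M$. Then
$d_*\in\partial\M$ by (\ref{par}), and (M3) shows $h(c_*)=d_*\in\partial\M$.
Knowing this, (M3) gives $d_*=h(c_*)$ for every sequence.
\end{proof}

\subsection{Scaling of the Fundamental Domains}\label{s42}
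The angles $\theta_n^\pm:=\bet^n(\Theta_2^\pm)$, $n\in\Z$, tend monotonically
to $\theta_{-\infty}^\pm:=\Theta_1^\pm$ and to
$\theta_{\infty}^\pm:=\Theta_4^\pm$. They are rational and lie in $X\cap I$, so
they are preperiodic. For $c\in\EM$ the two dynamic rays $\theta_n^\pm$ land at
$\eta_c^n(z_2)$, which differs from $z_1$, $z_4$ and $\eta_c^{n+1}(z_2)$. By
(M2) the two parameter rays land at a common point $c_n$, which differs from
$a$, $b$ and $c_{n+1}$. For $-\infty\le n\le\infty$, denote the closed ray
pairs by $\Gamma_n^c$ in the dynamic plane and by $\Gamma_n$ in the parameter
plane. Let $[\Gamma,\Gamma']$ be the closed strip between two such curves, and
\[ S_n:=\M\cap[\Gamma_n,\Gamma_{n+1}]. \]
Over $\Po$ the curve $\Gamma_n^c$ moves continuously by Lemma~\ref{Lpers}. It
contains the critical value iff $c\in\Gamma_n$, by (M2) and
$c=\phi_c(\zeta_c)$. So the critical value stays on one side of $\Gamma_n^c$
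while $c$ ranges over a component of $\Po\setminus\Gamma_n$, and the parameters
outside of $\M$ show which side this is. Hence
\begin{equation}\label{side}
 c\in[\Gamma_m,\Gamma_n]\iff c\in[\Gamma_m^c,\Gamma_n^c]\qquad(c\in\EM),
\end{equation}
the cases $c=a=z_1$ and $c=b=z_4$ being clear.

\begin{lem}[Scaling at the Vertices]\label{Lsc}
$\EM\setminus\{a,b\}=\bigcup_{n\in\Z}S_n$. There are $\rho_a,\rho_b\in(0,1)$
with $|c-b|\asymp\rho_b^n$ on $S_n$ and $|c-a|\asymp\rho_a^n$ on $S_{-n}$,
uniformly in $n\ge1$.
\end{lem}

\begin{proof}
We work at $b$ with $\eta_c:W_c\to\tilde W_c\subset W_c$. The argument at $a$
is the same with $\eta_c^{-1}:\tilde V_c\to V_c\subset\tilde V_c$. By
Lemma~\ref{Lpers} and (M2), the sets
\[ Q:=\M\cap[\Gamma_1,\Gamma_\infty],\qquad
   Y:=\{(c,z)\,:\,c\in Q,\ z\in\K_c\cap[\Gamma_1^c,\Gamma_\infty^c]\} \]
are compact, and $z_4(c)$ is analytic near $Q$. For $c\in Q$ the orbit of $z_4$
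avoids $0$. Indeed, if $c\ne b$, only angles in $I$ can land at the critical
value, while $\Theta_4^\pm\in X$. If $c=b$, then $z_4=c$ is not periodic. So
(\ref{eta}) defines $\eta_c(z)$ analytically in $(c,z)$ near each point of $Y$,
including $z=z_4$.

The point $f_c^{k_w}(z_4)$ of the Julia set is fixed by
$f_c^{\tilde k_w-k_w}$, and $\lambda(c):=\eta_c'(z_4)$ is the reciprocal of its
multiplier. Thus $0<|\lambda|\le1$ on $\Po$, with $|\lambda|<1$ outside of
$\M$. The maximum principle, and (M2) at $b$, give $0<|\lambda|<1$ on $Q$. The
iterates of $\eta_c:W_c\to W_c$ form a normal family and converge to $z_4$ near
$z_4$, hence on all of $W_c$. The fixed point attracts uniformly for $c\in Q$,
and $Y$ is compact, so the convergence is uniform and geometric on $Y$. The
quotient $(\eta_c(z)-z_4)/(z-z_4)=\lambda(c)+O(z-z_4)$ is continuous and
without zeros on $Y$. Multiplying it along an orbit, we obtain
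\[ |\eta_c^n(z)-z_4|\asymp|\lambda(c)|^n\,|z-z_4|
   \qquad\text{uniformly for }(c,z)\in Y,\ n\ge0 . \]

Let $c\in\M\cap[\Gamma_{n+1},\Gamma_\infty]$. By (\ref{side}), $c=\eta_c^n(z)$
with $(c,z)\in Y$. The only zero of $c-z_4(c)$ in $Q$ is $b$. If $m$ is its
order, then
\[ |c-b|^m\asymp|\lambda(c)|^n\,|z-z_4| . \]
So $|c-b|$ is exponentially small in $n$. This shows that $b$ is the only point
of $\EM$ beyond all $\Gamma_n$, and that $|\lambda(c)|^n\asymp|\lambda(b)|^n$.
If $c\in S_{n+1}$, then $z\in[\Gamma_1^c,\Gamma_2^c]$, and $|z-z_4|\asymp1$ by
compactness. The estimate follows with $\rho_b=|\lambda(b)|^{1/m}$.
\end{proof}

\subsection{$h$ is a Homeomorphism}\label{s43}
Since $\bH=\bet$ on $X$, (\ref{mis}) gives $h(c_n)=c_{n+1}$. By item~2 of
Lemma~\ref{Lext}, the image under $H$ of the vertical line at $\theta_n^\pm$
can be slid horizontally onto the line at $\theta_{n+1}^\pm$, within the sector
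there. By Lindel\"of's Theorem, $\phi_M$ turns this into a homotopy from
$h(\Gamma_n)$ to $\Gamma_{n+1}$, through closed curves on the sphere that meet
$\M$ only at $c_{n+1}$. Therefore
\begin{equation}\label{sep}
 h(\Gamma_n)\text{ and }\Gamma_{n+1}
 \text{ separate the same pairs of points of }\M .
\end{equation}
This holds also for $n=\pm\infty$, where $n+1=n$. So the strip
$\tPM:=[h(\Gamma_{-\infty}),h(\Gamma_\infty)]$ satisfies $\tPM\cap\M=\EM$. By
(\ref{par}), $h$ maps $\PM\setminus\M$ onto $\tPM\setminus\M$.

On $[\Gamma_n,\Gamma_{n+1}]$, $n\in\Z$, the mapping $h$ is a proper continuous
injection by Prop.~\ref{Pcont}. By invariance of domain its image is
$[h(\Gamma_n),h(\Gamma_{n+1})]$. Since $h(c)\in\M$ iff $c\in\M$, (\ref{sep})
yields
\begin{equation}\label{shift}
 h(S_n)=S_{n+1}.
\end{equation}
With Lemma~\ref{Lsc} we get $h(\EM)=\EM$, so $h:\PM\to\tPM$ is bijective.

Let $c\to b$ in $\PM$. For each $n$, eventually $c\in[\Gamma_n,\Gamma_\infty]$
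and $h(c)\in[h(\Gamma_n),h(\Gamma_\infty)]$. Every limit point of $h(c)$ lies
in $\M$, hence in all of the sets $\M\cap[\Gamma_{n+1},\Gamma_\infty]$. By
Lemma~\ref{Lsc} it equals $b$. The same argument applies at $a$. Thus
$h:\PM\to\tPM$ is a proper continuous bijection, hence a homeomorphism. This
completes items~2 and~4 of Thm.~\ref{T}.

\subsection{Further Properties of $h$}\label{s44}
We turn to item~3. The point $c_0\in\partial\M$ is moved to $c_1\ne c_0$. By
(\ref{shift}), the sets $S_n$ are mutually homeomorphic fundamental domains,
which meet only at the points $c_n$. By Lemma~\ref{Lsc}, $h^n(c)\to b$ and
$h^{-n}(c)\to a$ geometrically for $c\in\EM\setminus\{a,b\}$, and
\[ |h(c)-a|\asymp|c-a|,\qquad |h(c)-b|\asymp|c-b|\qquad(c\in\EM). \]
These are the Lipschitz conditions for $h$ and $h^{-1}$.

Every Misiurewicz point of $\EM$ is $c_*=\gamma_M(\theta)$ with a preperiodic
$\theta\in\overline I$, and $h$ permutes these points by (\ref{mis}) and
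Lemma~\ref{Lcirc}. Let $c\in\EM$ be close to $c_*$, and put $d=h(c)$,
$d_*=h(c_*)$. By (M2) there are integers $m,m'\ge1$ with
\[ |c-\gamma_c(\theta)|\asymp|c-c_*|^m,\qquad
   |d-\gamma_d(\bH(\theta))|\asymp|d-d_*|^{m'} . \]
By (\ref{land}), $\psi_c$ sends the two points $c$, $\gamma_c(\theta)$ to $d$,
$\gamma_d(\bH(\theta))$. The uniform H\"older estimate (Q1) for $\psi_c^{\pm1}$
gives
\[ |d-d_*|^{m'}\le C\,|c-c_*|^{m/K},\qquad
   |c-c_*|^{m}\le C\,|d-d_*|^{m'/K} . \]
So $h$ is H\"older continuous at $c_*$, and $h^{-1}$ at $d_*$. Theorem~\ref{T}
is proved.\qed

\begin{rmk}[Origin of the Techniques]\label{R}
1. Interpolation in sectors goes back to \cite{bd}. Surgery for parameters
outside of $\M$, leading to a formula like (\ref{par}), is due to \cite{bfe}.
The relations (\ref{dyn}), (\ref{par}), (\ref{mis}) and the domains $S_n$ appear
in \cite{j}. There $\bH$ arises at the end, as the boundary value of $H$.

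2. The continuity argument in Prop.~\ref{Pcont} and the gluing in
Lemma~\ref{Luni} are those of Douady and Hubbard \cite{dhp}, as in earlier
surgeries. Extended holomorphic motions have been used to study straightening
in \cite{ly,bh}.

3. Lemma~\ref{Lsc} is a coarse version of Tan Lei's comparison of the dynamic
plane and the parameter plane \cite{tl}, to which \cite{j} refers. It needs
neither asymptotic self-similarity nor transversality. It also gives continuity
at the vertices, so the exceptional case of \cite[Sect.~3.3]{j}, where some
$z_i$ is iterated to $z_1$, needs no separate treatment. A transfer of H\"older
estimates to the parameter plane, similar to that of Sect.~\ref{s44}, occurs in
\cite{sh}.
\end{rmk}

\end{document}
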